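# Holographic Signatures of Resolved Cosmological Singularities: A Sharp Criterion and the Height of the Resolved Pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kasner-AdS spacetime, the geodesic approximation to the boundary two-point function has a pole at the horizon scale. Numerical work has indicated that certain quantum corrected metrics remove it. We treat the problem analytically, for all real geodesics. For a general class of bounces we prove that the pole is absent on every time slice if and only if $z\,a(0,z)\to0$ at the boundary, where $a(0,z)$ is the scale factor at the bounce. Bounded curvature is sufficient but not necessary, and smoothness is not sufficient. For the previously studied bounce at the 5d Planck scale, we determine the height of the remaining peak and the long-distance tail, including their coefficients. Finally, we show that a Kasner transition of bounded curvature and duration cannot have a Kasner boundary on both sides. For a class of transitions with one Kasner boundary the pole is resolved, and the height of the peak encodes the Kasner exponent behind the bounce.

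## 1 Introduction

The AdS/CFT correspondence [1] allows one to look for traces of a gravitational singularity in field theory correlators. Engelhardt, Hertog and Horowitz found such a trace in Kasner-AdS [2, 3]. Geodesics anchored along a direction with negative Kasner exponent approach the singularity and produce a pole at spacelike separation.

If quantum gravity replaces the singularity by a bounce, this pole should disappear. Bodendorfer, Schäfer and Schliemann showed that it does for a bounce independent of the holographic coordinate $z$ [4]. That model also smooths the boundary metric. The harder case is a bounce at the *bulk* Planck scale, since the boundary then stays singular and the geodesic equations no longer decouple. Bodendorfer, Mele and Münch studied it numerically, with and without a change of Kasner exponent, and found no pole [5]. They treated reflection symmetric geodesics at selected parameter values, and they left open whether a satisfactory metric with a Kasner transition exists. We know of no later result that goes further on this problem.

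Recent work has concentrated on the related complex-time singularities of black hole correlators [6]. It covers their fate in regular black holes [7], at finite Newton constant [8, 9] and with string corrections [10], as well as the extraction of Kasner data from boundary observables [11, 12]. Those results concern stationary states, and we do not use them.

In this paper we prove the resolution of the pole, characterise the bounces that achieve it, and compute what is left of it. All statements are about real geodesics at leading order in the geodesic approximation.

Sec. 2 introduces the metrics, and Sec. 3 derives the identities that replace numerical integration. Sec. 4 contains the results, first for general bounces, then for the 5d Planck scale metric, and then for Kasner transitions. We conclude in Sec. 5.

## 2 Setup and Previous Results

### 2.1 Classical Setting

We consider metrics

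$$ds^2=\frac1{z^2}\left(dz^2-dt^2+a(t,z)^2dx^2+\dots\right),\qquad W:=a^{-2},\tag{2.1}$$

where the dots stand for the remaining diagonal, translation invariant directions. Kasner-AdS has $a=t^p$. We are interested in a negative exponent and write $p=-q$ with $0<q<1$. A 4d vacuum Kasner boundary has $q\le1/3$.

An *anchored geodesic* is a real spacelike geodesic from $(t,x,z)=(t_0,-l,0)$ to $(t_0,l,0)$, with $t_0,l>0$. Its transverse velocities cannot change sign, so they vanish. If $L(\epsilon)$ is its length cut off at $z=\epsilon$, then

$$L_{\rm ren}=\lim_{\epsilon\to0}\,[L(\epsilon)+2\log\epsilon].$$

It contributes $e^{-\Delta L_{\rm ren}}$ to the correlator of a heavy operator of dimension $\Delta$ [13]. The de Sitter frame of [3] only adds a factor $t_0^{2\Delta}$.

We say that the slice $t_0$ has a *finite-distance pole* if $L_{\rm ren}\to-\infty$ along a sequence of anchored geodesics whose $l$ has a finite, non-zero limit. Define

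$$l_h=\frac{t_0^{1+q}}{1+q},\qquad \Theta(t)=\frac{t^{1-q}}{1-q}.$$

The classical metric has such a pole at the horizon scale $l=l_h$ [3].

### 2.2 Quantum Corrected Metrics

The first metric of [5], proposed in [4], is

$$W=(t^2+\lambda^2z^2)^q,\tag{2.2}$$

where $\lambda$ is the Planck length in AdS units, up to a constant.

Loop quantum cosmology predicts that the exponents change at the bounce [14, 15]. To model this, [5] adapted a solution of Chamseddine and Mukhanov [16]. We reverse time so that the exponent $-q$ belongs to $t>0$, and call the exponent on the other side $\bar p\in(0,1)$. The metric then reads

$$W=(t^2+\lambda^2z^2)^{q-\delta}\exp\!\Big[2\delta\,{\rm arsinh}\frac{t}{\lambda z}\Big],\qquad \delta=\frac{q+\bar p}{2}.\tag{2.3}$$

The numerical results shown in [5] use $q=1/4$, $\bar p=1/8$ and $\lambda=0.06$. As noted there, (2.3) has no proper boundary limit, and an attempted repair has unbounded curvature.

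We will need two curvature components. The metric (2.1) is a warped product over AdS$_2$, with warp factor $f=a/z$ for the $x$-direction. Up to sign, the orthonormal components $R_{\hat x\hat t\hat x\hat t}$ and $R_{\hat x\hat t\hat x\hat z}$ are therefore given by the Hessian of $f$:

$$\mathcal E_0=\frac{z^2f_{tt}+zf_z}{f}=\frac{z^2a_{tt}+za_z}{a}-1,\qquad \mathcal E_1=\frac{z^2f_{tz}+zf_t}{f}.\tag{2.4}$$

Below, $c$ and $C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

## 3 Solution Strategy

### 3.1 Reduced Geodesic Equations

Let $s$ be arc length and $P>0$ the conserved $x$-momentum. We use the parameter $d\eta=z^2ds$ and denote $d/d\eta$ by a prime. The geodesic equations become

$$x'=PW,\qquad t''=\tfrac12P^2W_t,\qquad z''=-z^{-3}-\tfrac12P^2W_z,\tag{3.1}$$

with the constraint

$$\mu:=z^{-2}-z'^2=P^2W-t'^2.\tag{3.2}$$

Put $\xi=-zz'$ and $\kappa=zW_z/(2W)$. Direct differentiation gives

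$$\xi^2=1-\mu z^2,\qquad \mu'=P^2W_z\,z',\qquad \xi'=\mu+\kappa P^2W.\tag{3.3}$$

In all cases below, $t$ is strictly convex in $\eta$. It then has a single minimum, the *turning point* $(t_1,z_1)$. On either side of it,

$$t'^2=P^2\int_{t_1}^tW_t\,dt,\tag{3.4}$$

where the integral is taken along the curve.

The *tip* is the point where $z$ takes its maximum $z_*$. If tip and turning point coincide, the geodesic is reflection symmetric. We then write $t_*=t_1$ and $W_*=W(t_*,z_*)$, so that $P=1/(z_*\sqrt{W_*})$.

### 3.2 Renormalised Geodesic Length

Suppose that $W_z\ge0$ along the geodesic, and that $W$ and $W_t$ are bounded near its endpoints. Then $z$ is strictly concave. Also $t'$ and $\mu$ are bounded near the endpoints, so $|\xi|\to1$ there.

The tip divides the geodesic into two halves. Orient each away from the tip, so that $\xi\ge0$ and $\mu$ is non-increasing. Beyond any point $e$ of a half we have $\mu\le\mu_e\le z_e^{-2}$. Since $d\eta=z|dz|/\xi$, the remaining parameter time $T_e$ obeys

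$$d\eta\le\frac{z|dz|}{\sqrt{1-z^2/z_e^2}},\qquad T_e\le\int_0^{z_e}\frac{z\,dz}{\sqrt{1-\mu_ez^2}}=\frac{z_e^2}{1+\xi_e}.\tag{3.5}$$

In particular, the duration $T$ of a half is at most $z_*^2$.

Measure $s$ from the tip. By (3.3),

$$\Lambda:=s+\log\frac{2z}{1+\xi}\quad\text{satisfies}\quad\Lambda'=-\frac{\kappa P^2W}{1+\xi}.\tag{3.6}$$

At the tip $\Lambda=\log2z_*$, and at the boundary $\Lambda$ is the renormalised length of the half. With $\mathcal Q=\int\kappa P^2W\,d\eta$, taken over the whole geodesic, we obtain

$$2\log2z_*-\mathcal Q\le L_{\rm ren}\le2\log2z_*.\tag{3.7}$$

Integrating the equation for $\xi'$, with $\mu\le z_*^{-2}$, gives

$$\xi\le1+\mathcal Q,\qquad T\ge(1-\mathcal Q)z_*^2.\tag{3.8}$$

If moreover $\mu\ge0$, then $\xi\le1$. As $ds=|dz|/(z\xi)$, in this case

$$L_{\rm ren}\ge2\log z_*,\qquad T\ge z_*^2/2.\tag{3.9}$$

### 3.3 Scaling Identity

Let $W$ be homogeneous of degree $2\nu$ in $(t,z)$. The scaling $(t,z,x)\mapsto(bt,bz,b^{1+\nu}x)$ maps geodesics to geodesics and multiplies $e^{L_{\rm ren}/2}$ by $b$. For $\sigma=t^2-z^2$, Euler's relation and (3.1) give

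$$\sigma''=2(1+\nu)P^2W=2(1+\nu)Px'.\tag{3.10}$$

We integrate between the endpoints, where $|\xi|=1$, and find

$$2(1+\nu)Pl=2+t_0\big(|t'_{\rm in}|+|t'_{\rm out}|\big).\tag{3.11}$$

## 4 Results

### 4.1 General Bounces

We call a positive $C^2$ function $W$ on $z>0$ a *monotone bounce* if:

- $W(t,z)\to t^{2q}$ as $z\to0$, for each $t>0$;
- $W_t>0$ for $t>0$, and $W_t\le0$ for $t\le0$;
- $W_z\ge0$ and $W_{tz}\le0$ for $t\ge0$.

The last condition says that the correction $W-t^{2q}$ grows into the bulk and fades with time. No scaling or time reflection symmetry is assumed. Examples are $W=(t^2+w(z)^2)^q$ for any smooth increasing width $w$ with $w(0^+)=0$.

**Theorem 1.** *Let $W$ be a monotone bounce, and set $\Gamma=\limsup_{z\to0}z\,a(0,z)$.*

*(a) If $\Theta(t_0)>\Gamma$, all geodesics anchored at $t_0$ satisfy $e^{-\Delta L_{\rm ren}}\le C\max(1,l^{-2\Delta})$, with $C$ independent of the geodesic.*

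*(b) If $\Theta(t_0)<\Gamma/4$, the slice $t_0$ has a pole at $l=l_h$.*

*Hence the pole is absent on every slice if and only if $z\,a(0,z)\to0$.*

*Proof.* For $t>0$ the hypotheses give

$$t^{2q}\le W\le t^{2q}+W(0,z),\qquad W_t\le2qt^{2q-1}.$$

An anchored geodesic stays in $t>0$. Indeed, $t$ is concave wherever it is negative, so it cannot return from there. It cannot touch $t=0$ tangentially either, because such data give a solution with $t\equiv0$. Thus $t$ is strictly convex, and (3.4) and (3.2) yield

$$t'^2\le P^2(t^{2q}-t_1^{2q}),\qquad\mu\ge P^2t_1^{2q}>0.\tag{4.1}$$

In particular (3.9) applies.

(a) From the turning point, $z$ decreases monotonically in at least one direction. By (3.5), this piece lasts at most $z_1^2$. Along it $\Theta(t)'\le P$, and at its start $P^2W=\mu\le z_1^{-2}$. Therefore

$$\Theta(t_0)-\Theta(t_1)\le z_1a(t_1,z_1)\le z_1a(0,z_1).\tag{4.2}$$

At the tip, (4.1) gives $P\le1/(z_*t_1^q)$. The total duration is at most $2z_*^2$, so $x'=PW$ implies

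$$l\le z_*W(t_0,z_*)\,t_1^{-q}.\tag{4.3}$$

Choose $\theta\in(0,1)$ with $\Theta(t_0)-\Theta(\theta t_0)>\Gamma$. If $t_1\le\theta t_0$, then (4.2) forces $z_*\ge z_1\ge c$. Otherwise (4.3) forces $z_*\ge c\min(1,l)$. The claim follows from (3.9).

(b) Launch a symmetric geodesic from $(t_*,z_*)$ with $t_*>0$. By (3.5) and (4.1), it reaches the boundary at a finite time $t_b$. This time is continuous in $t_*$: the part with $z\ge\epsilon$ depends continuously on the data, and the rest changes $\Theta(t)$ by at most $P\epsilon^2$. Since $W_{tz}\le0$, (3.4) gives

$$P^2\,[W(t,z_*)-W_*]\le t'^2\le P^2t^{2q}.\tag{4.4}$$

Let $z_*\to0$ along a sequence with $z_*a(0,z_*)\to\Gamma>0$. Then $m:=W(0,z_*)\to0$. We compare two choices of $t_*$.

For $t_*=z_*^{1/(2q)}$, (4.2) gives $\Theta(t_b)\le\Theta(t_*)+z_*^{1/2}\to0$. So eventually $t_b<t_0$.

Next, let $t_*$ minimise $W(t,z_*)-\frac12t^{2q}$ over $t\ge0$. The minimiser is positive because $W(t,z_*)-m=O(t^2)$. The minimum is below $m$, and the function is at least $\frac12t^{2q}$. Hence

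$$t_*^{2q}\le2m,\qquad W_*\le2m,\qquad W(t,z_*)-W_*\ge\tfrac12(t^{2q}-t_*^{2q})\quad(t\ge t_*).$$

By (4.4) and (3.9),

$$\int_{t_*}^{t_b}\frac{dt}{\sqrt{t^{2q}-t_*^{2q}}}\ge\frac{PT}{\sqrt2}\ge\frac{z_*a(0,z_*)}4.$$

With upper limit $t_0$, the integral would tend to $\Theta(t_0)<\Gamma/4$. So eventually $t_b>t_0$.

Some intermediate $t_*$ therefore has $t_b=t_0$. For these geodesics $t_*\to0$ and $W_*\to0$, and $L_{\rm ren}\le2\log2z_*\to-\infty$. Finally, $P^2W=t'^2+\mu$ gives

$$l=\int_{t_*}^{t_0}\frac{t'}P\,dt+z_*\sqrt{W_*}\int_{\rm half}\mu\,d\eta.\tag{4.5}$$

The last integral lies in $[0,1]$. By (4.4), $t^{2q}-W_*\le t'^2/P^2\le t^{2q}$. Thus $l\to l_h$. ∎

**Corollary.** *If a monotone bounce obeys $\mathcal E_0\ge-\mathcal R$ for $t\ge0$, with $\mathcal R>0$ constant, then no slice has a finite-distance pole.*

*Proof.* Since $a_z\le0$, (2.4) gives $a_{tt}\ge-\mathcal R\,a(0,z)/z^2$. Also $a_t(0,z)=0$. At $t=z/\sqrt{\mathcal R}$ it follows that $a(0,z)\le2a(t,z)\le2t^{-q}$. Thus $z\,a(0,z)\le2\mathcal R^{q/2}z^{1-q}\to0$. ∎

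The family $W=(t^2+\lambda^2z^{2\alpha})^q$, with $\alpha>0$, shows how the criterion differs from regularity. Every member is smooth in the bulk. At the bounce, $z\,a=\lambda^{-q}z^{1-\alpha q}$ and $\mathcal E_0=-qz^{2-2\alpha}/\lambda^2-q\alpha-1$. Hence:

| Exponent | $\mathcal E_0$ at the bounce, as $z\to0$ | Finite-distance pole |
|---|---|---|
| $\alpha\le1$ | bounded | absent |
| $1<\alpha<1/q$ | unbounded | absent |
| $\alpha=1/q$ | unbounded | present at early times, absent at late times |
| $\alpha>1/q$ | unbounded | present on every slice |

### 4.2 5d Planck Scale

The metric (2.2) is the case $\alpha=1$, so its pole is resolved for all $q$, $\lambda$ and $t_0$. For this metric we can be more precise.

**Theorem 2.** *Consider (2.2) and fix $t_0>0$.*

*(a) Every anchored geodesic is reflection symmetric. For each $l$ there is at least one, and their number is locally bounded in $l$. Their summed contribution is therefore locally bounded on $l>0$.*

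*(b) For any $l_0\in(0,l_h)$, as $\lambda\to0$,*

$$\sup_{l\ge l_0}e^{-\Delta L_{\rm ren}}=\frac{1+o(1)}{(2t_0)^{2\Delta}}\left(\frac{1-q}{\lambda^q}\right)^{\frac{2\Delta}{1-q}},\tag{4.6}$$

*and the position of this peak tends to $l_h$.*

*(c) At fixed $\lambda$, as $l\to\infty$, every anchored geodesic satisfies*

$$e^{-\Delta L_{\rm ren}}=(1+o(1))\left(\frac{\lambda^q}{2(1+q)\,l}\right)^{\frac{2\Delta}{1+q}}.\tag{4.7}$$

*Proof. Symmetry.* Suppose that $z'\ne0$ at the turning point. The two pieces leaving it are graphs $z_A(t)$ and $z_B(t)$, with $z_A>z_B$ initially. Let $t_c\le t_0$ be the first time at which they meet again, and let $D$ be the region between them. Orient both pieces away from the turning point. At the meeting point both have $t'>0$ and, by concavity of $z$, $\xi>0$.

At that point, (3.4) gives

$$t_A'^2-t_B'^2=P^2\iint_DW_{tz}\,dt\,dz<0.$$

On the other hand, (3.10) gives $d(\sigma'^2)=4(1+q)P^2W\,d\sigma$. By Green's theorem,

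$$\sigma_A'^2-\sigma_B'^2=8(1+q)P^2\iint_D(tW_z+zW_t)\,dt\,dz>0.$$

But at the meeting point

$$\sigma'=2tt'+2\sqrt{1+z^2(t'^2-P^2W)}$$

is a positive increasing function of $t'$, also when $z=0$. The two inequalities contradict each other, so the geodesic is symmetric.

*Counting and tail.* Up to scaling, the geodesics are now labelled by $r=t_*/z_*\in(0,\infty)$. In the variables $(t,z^2,x)$, the equations are analytic across $z^2=0$ for $t>0$, by (3.1) and (3.3). The boundary is crossed transversally. Hence $l/t_0^{1+q}$ is an analytic function of $r$. By (4.2) and (4.3), it tends to $0$ as $r\to\infty$.

For $r\to0$, scale to $z_*=1$. On each region $z\ge\epsilon$, the solution converges to the geodesic in the plane $t=0$, which has $P=\lambda^{-q}$ and $\mu=z^{2q}$. The rest of the curve changes $\Theta(t)$ by at most $P\epsilon^2$, so the endpoint time tends to zero. Then (3.11) and $|t'|\le Pt^q$ give $l\to\lambda^q/(1+q)$.

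Thus $l/t_0^{1+q}\to\infty$ as $r\to0$, and only in that limit. Together with analyticity, this completes (a). Since $0\le\mu\le1$, dominated convergence gives

$$\frac{L_{\rm ren}}2=\int_0^1\Big[\frac1{\sqrt{1-\mu z^2}}-1\Big]\frac{dz}z\longrightarrow\int_0^1\Big[\frac1{\sqrt{1-z^{2+2q}}}-1\Big]\frac{dz}z=\frac{\log2}{1+q}.$$

The ratio $e^{L_{\rm ren}/2}/l^{1/(1+q)}$ is scale invariant, so (c) follows.

*Upper bound on the peak.* Set $K=\lambda^{-1/2}$. We have $P\le\lambda^{-q}z_*^{-1-q}$ and $\kappa W=q\lambda^2z^2(t^2+\lambda^2z^2)^{q-1}$. Therefore

$$z_*^2\kappa P^2W\le q\ \text{ everywhere},\qquad z_*^2\kappa P^2W\le qK^{2q-2}\ \text{ for }t\ge K\lambda z_*.\tag{4.8}$$

It suffices to consider families with $l\ge l_0$ and $L_{\rm ren}\to-\infty$. For these, (3.9), (4.3) and (4.5) give in turn $z_*\to0$, $t_*\to0$ and $l\to l_h$.

Let $e$ be the point of a half with $t_e=\max(t_*,K\lambda z_*)$, so that $t_e\to0$. By (3.6) and (4.8), $\Lambda$ changes by $o(1)$ beyond $e$. Also $s_e\ge\log(z_*/z_e)$, because $\xi\le1$. Hence

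$$\frac{L_{\rm ren}}2\ge\log\frac{2z_*}{1+\xi_e}-o(1).$$

From $\Theta(t)'\le P$ and (3.5) we get

$$\lambda^q\,[\Theta(t_0)-\Theta(t_e)]\le\frac{z_*^{1-q}}{1+\xi_e}\le\Big(\frac{z_*}{1+\xi_e}\Big)^{1-q}.$$

Combining the two estimates gives

$$e^{L_{\rm ren}/2}\ge(2-o(1))\,[\lambda^q\Theta(t_0)]^{1/(1-q)},$$

which is the upper bound in (4.6).

*Lower bound on the peak.* Launch a geodesic with $z_*=1$ and $t_*=\varepsilon\lambda$, for fixed $\varepsilon>0$. By (4.4), the parameter time that a half spends in $t\le K\lambda$ is at most

$$\lambda\int_\varepsilon^K\Big[\Big(\frac{1+u^2}{1+\varepsilon^2}\Big)^q-1\Big]^{-1/2}du=O(\lambda K^{1-q})\to0.$$

So $\mathcal Q\to0$ by (4.8), and $T\to1$ by (3.8). For $t\ge K\lambda$, (4.4) gives $\Theta(t)'\ge(1-o(1))P$. The endpoint time thus satisfies

$$\Theta(t_b)\ge(1-o(1))\,\lambda^{-q}(1+\varepsilon^2)^{-q/2}.$$

Rescale so that $t_b=t_0$. Then

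$$z_*^{1-q}\le(1+o(1))(1+\varepsilon^2)^{q/2}\lambda^q\Theta(t_0),$$

and $l\to l_h$ by (4.5). Using $L_{\rm ren}\le2\log2z_*$ and letting $\varepsilon\to0$ proves (b). ∎

Part (a) shows that the restriction to symmetric geodesics in [5] loses nothing for this metric. The tail (4.7) decays more slowly than the $l^{-2\Delta}$ found in [4] for a $z$-independent bounce. Its exponent $2\Delta/(1-p)$ is the one conjectured in [2, 3] for the classical metric, where for $p<0$ it comes from complex geodesics.

### 4.3 Inclusion of Kasner Transitions

#### 4.3.1 An Obstruction

The search in [5] was for a metric with a Planck scale transition, bounded curvature and the classical boundary on both sides. Within the ansatz (2.1), and with curvature measured in the orthonormal frame, no such metric exists.

**Proposition 3.** *Let $\mathcal E_0$ and $\mathcal E_1$ be bounded in a layer $|t|\le Kz$, with $K$ constant. Suppose that on its edges $t=\pm Kz$, as $z\to0$, we have $a\asymp|t|^{p_\pm}$ and $|za_t|+|za_z|\le Ca$. Then $p_+=p_-$.*

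*Proof.* By (2.4), the vector $V=(f,zf_t,zf_z)$ obeys

$$z\,\partial_tV=(zf_t,\ \mathcal E_0f-zf_z,\ \mathcal E_1f-zf_t).$$

So $|\partial_tV|\le C|V|/z$. By Grönwall's inequality, $|V|$ changes across the layer by a factor bounded above and below independently of $z$. On the edges, $|V|\asymp z^{p_\pm-1}$. Letting $z\to0$ gives $p_+=p_-$. ∎

#### 4.3.2 The Metric (2.3)

The metric (2.3) evades Proposition 3 by giving up the boundary condition. For $t>0$ it has $W\simeq t^{2q}(2/\lambda z)^{2\delta}$ near $z=0$. This is Lifshitz-like behaviour, which is known to keep non-radial null geodesics away from the boundary [17]. We now show that this barrier alone removes the pole.

**Proposition 4.** *The metric (2.3) has no finite-distance pole on any slice $t_0>0$. The same holds for the singular metric $W=t^{2q}z^{-2\delta}$ on $t>0$.*

*Proof.* Both functions have $W_t>0$ and are homogeneous, with $\nu=q-\delta>-1$. As $z\to0$, uniformly for $t\in[t_0/2,t_0]$, they satisfy

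$$W\asymp z^{-2\delta},\qquad W_t\le CW,\qquad\kappa\to-\delta>-1.$$

We use nothing else. Near an endpoint $t''\le CPx'$, so $t'$ has a finite limit and $|\xi|\to1$. Thus (3.11) holds. For $l\in[l_0,l_1]\subset(0,\infty)$, it gives $M:=\max|t'|\le C_1P$.

We claim that $P$ is bounded. Take $N$ large. Then take $\epsilon$ so small that $W\ge N$ and $1+\kappa\ge\frac34(1-\delta)$ on $[t_0/2,t_0]\times(0,\epsilon]$. Suppose that $P\ge1/\epsilon$. At $z=\epsilon$ in this strip, (3.2) would give $z'^2\le P^2(1+C_1^2-N)<0$. So $z<\epsilon$ wherever $t\ge t_0/2$.

If $t_1<t_0/2$, then $2l\ge PNt_0/(2M)\ge Nt_0/(2C_1)$. This is impossible for large $N$.

Otherwise the whole geodesic lies in the strip, where for large $N$

$$\xi'=(1+\kappa)P^2W-t'^2\ge\tfrac12(1-\delta)Px'.$$

Integration gives $2\ge(1-\delta)Pl$. This proves the claim.

At the tip, $1\le P^2z_*^2W(t_0,z_*)$. Since $z^2W(t_0,z)\to0$, this bounds $z_*$ from below. Finally, (3.2) gives $|\xi|\le1+Mz$. Integrating $ds\ge|dz|/[z(1+Mz)]$ yields $e^{-L_{\rm ren}/2}\le z_*^{-1}+M$, which is bounded. ∎

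This confirms the numerical finding of [5] for (2.3). It also shows that the finding does not test singularity resolution, since the singular metric behaves in the same way.

#### 4.3.3 Transitions with One Kasner Boundary

A real test needs the classical boundary on the side where the correlator is measured. Proposition 3 leaves this possibility open. Let $0<q\le1/2$, $0<\bar p<1$ and $0<\lambda\le1$, and set

$$W=(\lambda z)^{2q}F(u),\qquad u=\frac t{\lambda z}.\tag{4.9}$$

We assume that $F$ is positive and $C^2$, and that, with $u_+=\max(u,0)$,

$$\lim_{u\to\infty}\frac{F}{u^{2q}}=1,\qquad F\asymp|u|^{-2\bar p}\ \ (u\le-1),\qquad \frac{dF}{du}\asymp\frac F{1+|u|},\qquad 0\le\kappa\le\frac C{(1+u_+)^2}.\tag{4.10}$$

An example is (2.3) multiplied by $(\lambda z/2)^{2\delta}$. With $v=u/\sqrt{1+u^2}$, it has

$$\kappa=(1-v)\,[\delta+(q-\delta)(1+v)].$$

So it satisfies (4.10) whenever $\bar p\le3q$, which includes the values used in [5]. Its curvature components (2.4) are bounded functions of $u$.

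**Theorem 5.** *Under (4.10), every anchored geodesic satisfies*

$$e^{L_{\rm ren}/2}\ge c\,\min\!\Big(l\,t_0^{-q},\ t_0\,\lambda^{\frac{q+\bar p}{1-q}}\Big),\tag{4.11}$$

*where $c$ depends only on $F$. So there is no finite-distance pole. The power of $\lambda$ is sharp: for $l_0\in(0,l_h)$ and $\lambda\to0$,*

$$\sup_{l\ge l_0}e^{-\Delta L_{\rm ren}}\asymp t_0^{-2\Delta}\,\lambda^{-\frac{2\Delta(q+\bar p)}{1-q}},\tag{4.12}$$

*and this order is attained by geodesics with $l\to l_h$.*

*Proof.* Here $t$ is strictly convex and Sec. 3.2 applies. From (4.10),

$$W_t\asymp(t+\lambda z)^{2q-1}\quad(t\ge0),\qquad W_t\asymp\frac{(\lambda z)^{2q+2\bar p}}{(|t|+\lambda z)^{1+2\bar p}}\quad(t\le0).\tag{4.13}$$

Since $q\le1/2$, this implies

$$W_t(t,z)\le C(\tilde z/z)^{1-2q}\,W_t(t,\tilde z)\qquad\text{for }z\le\tilde z.\tag{4.14}$$

*Step 1: $z_*\le Cz_1$.* Let

$$J=\int_{t_1}^{t_0}[W(t,z_1)-W(t_1,z_1)]^{-1/2}\,dt.$$

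On the piece that descends monotonically from the turning point, (3.4), (4.14) and (3.5) give

$$J\le CP\int(z_1/z)^{1/2-q}\,d\eta\le CPz_1^2.$$

Between the turning point and the tip, $\mu$ is at least its positive value at the turning point, so $|\xi|\le1$. This piece therefore lasts at least $(z_*^2-z_1^2)/2$. Using (3.4) and (4.14) on it gives

$$J\ge cP\,(z_1/z_*)^{1/2-q}(z_*^2-z_1^2).$$

Comparing the two bounds proves the claim.

*Step 2: momentum and velocity.* At the turning point, $P\le a(t_1,z_1)/z_1$. Since $\kappa$ is bounded, Step 1 gives the first of the estimates

$$P\le\frac{C\,a(t_1,z_*)}{z_*},\qquad t'^2\le CP^2W(t,z_*).\tag{4.15}$$

For the second, note from (4.13) that $W_t\le C|t|^{2q-1}$ everywhere. For $t<0$ and $z\le z_*$ we also have $W_t\le C(\lambda z_*)^{2q+2\bar p}|t|^{-1-2\bar p}$. Insert the latter bound into (3.4) for $t\le-\lambda z_*$, and the former elsewhere.

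*Step 3: depth.* A geodesic lasts at most $2z_*^2$, so (4.15) implies

$$\int_{t_1}^{t_0}a(t,z_*)\,dt\le Cz_*\,a(t_1,z_*).\tag{4.16}$$

If $t_1<0$, the interval $[t_1,t_1/2]$ contributes at least $c|t_1|\,a(t_1,z_*)$ to the left side. Hence always $t_1\ge-Cz_*$, and so

$$a(t_1,z_*)\le Cz_*^{-q}\lambda^{-q-\bar p}.$$

Now assume $z_*\le t_0$. If $t_1\le t_0/2$, the left side of (4.16) is at least $ct_0^{1-q}$, which gives $z_*\ge ct_0\lambda^{(q+\bar p)/(1-q)}$. If $t_1>t_0/2$, then $l\le Pz_*^2W(t_0,z_*)\le Cz_*t_0^q$. Thus $z_*$ obeys the bound claimed in (4.11). It does so trivially if $z_*>t_0$.

*Step 4: length.* Write $\mathcal Q=\int\kappa(\mu+t'^2)\,d\eta$. The first term is bounded above, because $\mu\le z_*^{-2}$. For the second, use (4.15) and $z\le z_*$. With $u_1=t_1/(\lambda z_*)$,

$$\mathcal Q\le C+C\lambda\int_{u_1}^\infty\frac{du}{(1+u_+)^2}\sqrt{\frac{F(u)}{F(u_1)}}\le C+C\lambda\big(1+\max(-u_1,0)\big)\le C.$$

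The second inequality uses $\bar p<1$ and $q<1$, and the third uses $t_1\ge-Cz_*$. By (3.7), $L_{\rm ren}=2\log z_*+O(1)$. This proves (4.11).

*Step 5: sharpness.* Launch a symmetric geodesic from $z_*=1$ and $t_*=-\varepsilon$, where $\lambda\le\varepsilon\le1$. The estimates (4.15) and Step 4 apply to it. So it reaches the boundary, and $\mathcal Q\le C$ uniformly in $\varepsilon$ and $\lambda$. By (3.8), it stays in $z\ge1/2$ for a parameter time $\eta_0>0$ independent of both.

During this time $W_t(t,z)\asymp W_t(t,1)$, so $t'^2\ge c\,[W(t,1)/W_*-1]$. By (4.10), the bracket is at least $c(t-t_*)/\varepsilon$ on $[t_*,0]$. In particular it is at least $c$ at $t=0$, and hence at least $ct^{2q}/W_*$ for $t\ge0$. Integrating $d\eta=dt/t'$ gives

$$\eta_0\le C\varepsilon+C\sqrt{W_*}\;t(\eta_0)_+^{\,1-q},\qquad\sqrt{W_*}\le C\lambda^{q+\bar p}\varepsilon^{-\bar p}.$$

Fix $\varepsilon$ so that $C\varepsilon\le\eta_0/2$. The endpoint time is then at least $c\lambda^{-(q+\bar p)/(1-q)}$. After rescaling it to $t_0$, we have

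$$e^{L_{\rm ren}/2}\le2z_*\le Ct_0\lambda^{(q+\bar p)/(1-q)}.$$

It remains to find $l$. Since $\kappa F$ is bounded, $0\le W_z\le C\lambda^{2q}z^{2q-1}$. Then (3.3) gives $|\mu|/P^2\le C(\lambda z_*)^{2q}\to0$. So $|t'|/P\to t_0^q$ at the endpoints, while $1/P=z_*\sqrt{W_*}\to0$. By (3.11), $l\to l_h$. ∎

A transition therefore changes the peak quantitatively, which a computation at a single value of $\lambda$ cannot reveal. For $q=1/4$, the peak grows as $\lambda^{-2\Delta/3}$ without a transition, and as $\lambda^{-\Delta}$ with $\bar p=1/8$. The geodesics that attain the larger value cross the bounce and turn around behind it.

## 5 Conclusions and Outlook

We have proved that the finite-distance pole is absent in the two metrics analysed in detail in [5], for all real geodesics and all $\lambda>0$. For monotone bounces, resolution on every slice is equivalent to $z\,a(0,z)\to0$, and any limiting tidal curvature enforces this condition.

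Equations (4.6), (4.7) and (4.12) give definite targets for a field theory computation. The boundary metric fixes $q$, so within the class (4.10) the growth of the peak with $1/\lambda$ determines the exponent $\bar p$ behind the bounce.

Some questions remain open. We have not included complex geodesics or fluctuation determinants, and we have not decided which saddles a given state selects. When $0<\Gamma<\infty$, Theorem 1 does not cover the slices with $\Gamma/4\le\Theta(t_0)\le\Gamma$. The metrics are also models and are not derived from 5d quantum Einstein equations. This matters most for (4.12), which depends on the geometry behind the bounce. Proposition 3 shows that such a derivation must change the asymptotics on one side, give up bounded curvature or duration, or leave the ansatz (2.1).
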